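\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label=(\alph*)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem*{thmA}{Theorem \ref{thm:main}}
\newtheorem*{thmB}{Theorem \ref{thm:stress}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\val}{val}
\DeclareM​athOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\title{Globally linked pairs in 3-dimensional frameworks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two vertices of a graph are globally linked in $\C^d$ if the edge lengths of a generic complex $d$-dimensional framework determine the squared distance between them. Such pairs were recently characterised for $d=2$ by Jord\'an and Tanigawa, who showed that they coincide with the stress-linked pairs of Garamv\"olgyi.

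In this paper, we give combinatorial characterisations of the globally linked pairs in $\C^3$, and of the stress-linked pairs in dimension three, using covers by cliques and copies of $K_{5,5}$. The two classes differ, contrary to a conjecture of Garamv\"olgyi, and we show that the whole difference comes from systems of linear equations carried by copies of $K_{5,5}$. It follows that the globally linked pairs can be found in randomised polynomial time.
\end{abstract}

\section{Introduction}

A $d$-dimensional \emph{framework} $(G,\rho)$ consists of a simple graph $G=(V,E)$ and a map $\rho$ from $V$ to $\R^d$ or $\C^d$. We write $d_{uv}=\ip{\rho_u-\rho_v}{\rho_u-\rho_v}$, where $\ip{\cdot}{\cdot}$ is the standard bilinear form. Two frameworks on $G$ are \emph{equivalent} if they give the same value to $d_e$ for every $e\in E$. A pair $uv$ is \emph{globally linked} in $(G,\rho)$ if all equivalent frameworks give the same value to $d_{uv}$, and $(G,\rho)$ is \emph{globally rigid} if every pair is globally linked.

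A framework is \emph{generic} if its coordinates are algebraically independent over $\Q$. We say that $uv$ is \emph{globally linked in $G$ in $\R^d$} (or $\C^d$) if it is globally linked in every generic real (or complex) framework on $G$. The complex notion, studied by Jackson and Owen \cite{JO}, does not depend on which generic framework is used. It says that $d_{uv}$ is a rational function of the $d_e$, $e\in E$, and it implies the real notion.

One of the questions which motivated Clinch \cite{Cl} is when an individual sensor in a network can be located from the available measurements. Global rigidity only says whether all of them can. To locate them one at a time we need to know the globally linked pairs. The results of \cite{Cl,CJK} allow both direction and length measurements, but are confined to the plane. Here we consider lengths in three dimensions.

\subsection{Rigidity}

Let $r(G)$ be the rank of the Jacobian of $(d_e)_{e\in E}$ at a generic 3-dimensional framework. This is the rank function of the \emph{rigidity matroid}. A pair $uv$ is \emph{linked} if $r(G+uv)=r(G)$. The linear dependencies among the rows of the Jacobian are the \emph{stresses}, which we regard as symmetric $V\times V$ matrices. Let $K(G)$ be their common kernel. Connelly \cite{Co} and Gortler, Healy and Thurston \cite{GHT} showed that this kernel decides generic global rigidity. Following Garamv\"olgyi \cite{Ga}, we call $uv$ \emph{stress-linked} if it is linked and $K(G+uv)=K(G)$. The same definitions apply in every dimension.

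\subsection{Globally Linked Pairs}

Jackson and Jord\'an \cite{JJ} characterised generic global rigidity in the plane. The corresponding statement for pairs was conjectured in \cite{JJS} and proved twenty years later.

\begin{thm}\cite[Theorem 1.3]{JT}\label{thm:JT}
In dimension two, the following are equivalent for a non-adjacent pair $uv$: it is globally linked in $\R^2$; it is globally linked in $\C^2$; it is stress-linked; some subgraph with a connected rigidity matroid contains three internally disjoint $u$--$v$ paths.
\end{thm}

It has been conjectured that, in all dimensions, globally linked pairs are stress-linked \cite[Conjecture 6.1]{Ga}, and lie in a subgraph with a connected rigidity matroid \cite[Conjecture 5.2]{GJ}. Both statements fail in dimension three, over $\R$ and over $\C$. If $K_{5,5}$ has sides $\{a_0,\dots,a_4\}$ and $\{b_0,\dots,b_4\}$, then every 3-dimensional framework satisfies
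\begin{equation}\label{eq:det}
\det\big(d_{a_ib_j}-d_{a_ib_0}-d_{a_0b_j}+d_{a_0b_0}\big)_{1\le i,j\le 4}=0,
\end{equation}
since the entries are $-2\ip{\rho_{a_i}-\rho_{a_0}}{\rho_{b_j}-\rho_{b_0}}$. This equation has degree one in the variables at any one vertex. So $e$ is globally linked in $K_{5,5}-e$, although this graph has no stress \cite{BR}. Several such equations may also have to be solved together. For example, place a copy of $K_{5,5}$ on each two-edge path of a long cycle, using seven new vertices each time, and delete the edges of the cycle. Each copy now misses two edges, but the equations determine them all.

We shall show that this is the only way in which a globally linked pair can fail to be stress-linked. A \emph{cover} is a family $\X$ of subsets of $V$, each of size at least five, such that
\begin{equation}\label{eq:sparse}
\sum_{X\in\mathcal Y}(|X|-4)<\Big|\bigcup_{X\in\mathcal Y}X\Big|-4\qquad\text{for all }\mathcal Y\subseteq\X\text{ with }|\mathcal Y|\ge2,
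\end{equation}
together with a matching of some of its 5-element members into pairs of disjoint sets. Its \emph{pieces} are the complete graphs on the unmatched members and the copies of $K_{5,5}$ on the matched pairs. Let $G_\X$ be the union of $G$ and the pieces, and put
\[
\val(\X)=|E(G_\X)|-\sum_{X\text{ unmatched}}\binom{|X|-3}{2}-(\text{number of matched pairs}).
\]
A cover is \emph{optimal} for $G$ if it minimises $\val$. A \emph{completion} of an optimal cover $\X$ is an optimal cover obtained by adding one or more matched pairs, such that each new piece contains a copy of $K_{4,5}$ which lies in $G_\X$.

\begin{thmA}
A pair $uv$ is globally linked in $G$ in $\C^3$ if and only if it is an edge of $G_\X$ for every optimal cover $\X$ which has no completion.
\end{thmA}

\begin{thmB}
A pair $uv$ is stress-linked in $G$ in dimension three if and only if it is an edge of $G_\X$ for every optimal cover $\X$.
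\end{thmB}

Covers by cliques go back to Lov\'asz and Yemini \cite{LY} and to conjectures of Dress, see \cite{JJV}. Clinch, Jackson and Tanigawa \cite{CJT} used them to determine the $C^1_2$-cofactor matroid. A related certificate for global rigidity is proposed in \cite[Conjecture 4.9]{CJJT}, and Jord\'an and Tanigawa \cite{JT} suggest that such covers should arise from globally linked pairs.

We fix notation in Section \ref{sec:prelim}. Section \ref{sec:five} describes how five vertices of a generic framework can move. Section \ref{sec:pairs} uses this to find the stresses of the graph on which two generic frameworks agree, and Section \ref{sec:covers} turns the result into a cover. In Section \ref{sec:main} we decide which pieces of that cover are forced, and prove the two theorems. Section \ref{sec:end} discusses what remains open over $\R$.

\section{Preliminaries}\label{sec:prelim}

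It is convenient to use homogeneous coordinates. A \emph{configuration} is a map $p:V\to\C^4$, which is generic unless we say otherwise. Any two generic configurations differ by an automorphism of $\C$, so an algebraic statement which holds for one holds for all. An object is \emph{independent of $p_u$} if it is defined over the algebraic closure of $\Q(p|_{V-u})$. An identity involving only $p_u$ and such objects holds for every value of $p_u$.

Put $g_{uv}=\ip{p_u}{p_v}$. Every graph is understood to have a loop $vv$ at each vertex, which is not counted as an edge. Let $F(G)$ be the field generated by the $g_e$, for all edges and loops $e$. For $m:V\to\C^4$, let $\delta=\delta(m)$ be the symmetric bilinear form with entries $\delta_{uv}=\ip{m_u}{p_v}+\ip{p_u}{m_v}$. We call $m$ a \emph{motion} of $G$ if $\delta$ vanishes on all edges and loops. We write $G^s$ for $G$ without its loop at $s$, and $K(X,Y)$ for a complete bipartite graph.

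A \emph{stress} is a symmetric matrix $\Omega$, supported on the edges and loops, with $\Omega p=0$. Writing $p_v=t_v(1,\rho_v)$ and rescaling rows and columns identifies the space $S(G)$ of stresses with that of $(G,\rho)$. So $\dim S(G)=|E|-r(G)$, and the motions form a space of dimension $3|V|-r(G)$. A pair $uv$ is linked if and only if $\delta_{uv}=0$ for all motions, or equivalently $g_{uv}$ is algebraic over $F(G)$. The linked pairs form the graph $\cl(G)$.

The number of \emph{degrees of freedom} of $X\subseteq V$ is the dimension of the space of restrictions $\delta(m)|_X$, over all motions $m$. It is also the transcendence degree of the Gram matrix of $p|_X$ over $F(G)$. If it is zero then $X$ is \emph{rigid}. In this case each motion agrees on $X$ with $Ap$ for a skew-symmetric matrix $A$, and we can \emph{pin} $X$ by subtracting $Ap$. We call $X$ \emph{affine} if each motion agrees on $X$ with $Ap$ for some matrix $A$.

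\subsection{Stress Kernels and Dependencies}

The first lemma is a form of the flatness argument in \cite{GHT}.

\begin{lem}\label{lem:kernel}
Let $K=K(G)$.
\begin{enumerate}
\item A general element of $K^4$ is a generic configuration. Every generic configuration in $K^4$ has the same stresses on $G$ as $p$.
\item If a symmetric matrix $\Theta$ is supported on the edges and loops, and $p^T\Theta K=0$, then $K^T\Theta K=0$. Hence linear combinations of the $g_e$ which are linearly independent on $K^4$ are algebraically independent on $K^4$.
\end{enumerate}
\end{lem}

\begin{proof}
A general element of $K^4$ specialises to $p$, so is generic. The stress space of a generic element of $K^4$ contains $S(G)$ and has the same dimension.

For (b), the columns of $\Theta p$ lie in the span of the columns of the stresses, so $\Theta p=\sum_j\Omega_j\dot p_j$ with $\Omega_j\in S(G)$. Extend $\Omega_j$ to a stress depending rationally on $p$, and let $\dot\Omega_j$ be its derivative in direction $\dot p_j$. Then $\dot\Omega_jp=-\Omega_j\dot p_j$ and $K^T\dot\Omega_jK=0$. So $\Theta+\sum_j\dot\Omega_j$ is a stress, and $K^T\Theta K=0$. The last assertion follows from the Jacobian criterion at $p$.
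\end{proof}

Let $\Lambda(X)\subseteq\C^V$ be the space of linear dependencies of $p|_X$. A non-zero dependency has at least five non-zero entries. When $|X|=5$, let $\lambda^X$ span $\Lambda(X)$. Then $X$ is affine if and only if $\sum\lambda^X_im_i=0$ for all motions. A clique $X$ has stress space $\Sym^2\Lambda(X)$, and a copy $K(X,Y)$ of $K_{5,5}$ has the stress $\lambda^X(\lambda^Y)^T+\lambda^Y(\lambda^X)^T$. The next lemma is a case of Whiteley's count for generic scenes \cite{W89}.

\begin{lem}\label{lem:hall}
Let $X_1,\dots,X_s$ be 5-sets.
\begin{enumerate}
\item If any $k\ge1$ of them cover at least $k+4$ vertices, then the $\lambda^{X_j}$ are linearly independent and define a generic point of $(\mathbb P^4)^s$.
\item If the $\lambda^{X_j}$ are minimally dependent, then they span $\Lambda(\bigcup X_j)$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a matrix with generic rows supported on the $X_j$. In (a), Hall's theorem shows that it has rank $s$ after any four columns are deleted. So four general vectors in its kernel form a configuration in general position which has these rows as dependencies. This proves (a). In (b), some subfamily violates the count. It is dependent, so it is the whole family, and the rank is $s-1\ge|\bigcup X_j|-4$.
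\end{proof}

\begin{lem}\label{lem:cover}
Let $\X$ be a cover. The spaces $\Lambda(X)$, $X\in\X$, are linearly independent, and the $\lambda^X$ with $|X|=5$ are jointly generic. If $\lambda^Z\in\bigoplus_\X\Lambda(X)$ then $Z$ lies in a member of $\X$. We have $\val(\X)\ge r(G_\X)$, with equality if and only if the stresses of the pieces span $S(G_\X)$.
\end{lem}

\begin{proof}
Inequality \eqref{eq:sparse} persists when the members are replaced by subsets. Fix four vertices in each $X$. The 5-subsets containing them give a basis of $\Lambda(X)$, and together these sets satisfy Lemma \ref{lem:hall}(a). By Lemma \ref{lem:hall}(b) and the strictness of \eqref{eq:sparse}, the expression for $\lambda^Z$ in this basis uses only one member. The last assertion holds because the stress spaces of the pieces are independent.
\end{proof}

\subsection{Vertices of Small Degree}

Let $u$ have neighbourhood $N$ in $H$, and put $z=p_u$. If $|N|\le3$ then every motion of $H-u$ extends to $u$. Otherwise write $z=\sum_N\zeta_ip_i$. When $|N|=4$, a motion extends if and only if $h_u:=\delta(\zeta,\zeta)$ vanishes. When $|N|=5$, it extends if and only if $h_u$ and $f_u:=\delta(\lambda^N,\zeta)$ vanish, and it extends to $H^u$ if and only if $f_u=0$. A non-zero $\delta|_N$ which is independent of $z$ cannot satisfy the conditions for extending to $H$.

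The stresses with a non-zero row $\mu$ at $u$ correspond to the linear dependencies among these conditions. Such a row lies in $\Lambda(N+u)$. If $\mu_u\ne0$, it occurs exactly when $\delta(\mu|_N,\mu|_N)=0$ for all motions of $H-u$. If $\mu_u=0$, it occurs exactly when $N$ is affine in $H-u$.

\begin{lem}\label{lem:deg5}
Suppose $|N|=5$. Let $M$ be a space of motions of $H-u$, independent of $z$, in which $N$ has at least two degrees of freedom. If $f_u$ and $h_u$ are linearly dependent on $M$, then one of the following holds in $M$.
\begin{enumerate}
\item $N$ is affine.
\item Four vertices of $N$ are rigid.
\item $N$ is the union of rigid sets $I=\{1,2\}$ and $J$, with $|J|=3$. When $J$ is pinned, $m_i=w_i\ell$ for $i\in I$, where $w_1,w_2\neq0$ are fixed and $\ell$ ranges over $\{p_1,p_2\}^\perp$. Also $w_2p_1-w_1p_2$ is not in the span of $p(J)$.
\end{enumerate}
\end{lem}

\begin{proof}
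Put $\lambda=\lambda^N$, and consider the linear form $\ell=\delta(\lambda,\cdot)$ and the quadratic form $Q=\delta(\cdot,\cdot)$ on $\C^N$. Any two motions in $M$ satisfy $\ell_1Q_2=\ell_2Q_1$. If (a) fails, then $\delta|_N\mapsto\ell$ is injective and $Q=w\ell$ for a fixed linear form $w$. Since $\ell(\lambda)=0$, polarising gives $w(\lambda)=2$. As $\delta$ has zero diagonal, $w$ and $\ell$ have disjoint supports. The forms $\ell$ vanish at $\lambda$ and span at least two dimensions, so $w$ has one or two non-zero entries. These give (b) and (c) respectively, the last assertion being $w(\lambda)\ne0$.
\end{proof}

We call $(X,Y)$ a \emph{gadget} of $H$ if $|X|=5$, $|Y|=4$, $K(X,Y)\subseteq\cl(H)$ and $X$ is not rigid. The role of quadrics in the next lemma is due to Bolker and Roth \cite{BR}.

\begin{lem}\label{lem:gadget}
\begin{enumerate}
\item In a gadget $(X,Y)$, the set $X$ is affine and has one degree of freedom. In $\cl(H)$, neither $X$ nor $Y$ contains an edge, and each is the set of all common neighbours of the other.
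\item Every vertex of a non-rigid affine 5-set has degree at least four.
\end{enumerate}
\end{lem}

\begin{proof}
A motion of $K(X,Y)$ equals $Ap$ on $X$ and $-A^Tp$ on $Y$, for some $A$. The loops say that the quadric $\ip{z}{Az}=0$ passes through all nine points. Nine generic points lie on a unique quadric, which contains no tenth vertex and no line through two of the points. This gives (a).

If $x$ has degree at most three and lies in an affine 5-set $X$, then every motion of $H-x$ extends by $m_x=Ap_x$, where $A$ is determined by $X-x$. So $\ip{z}{Az}=0$ identically, and $X$ is rigid.
\end{proof}

\section{Motions of Five Vertices}\label{sec:five}

Let $I=\{1,2\}$ and $J$ be disjoint rigid sets with $|J|=3$. We call $(I,J)$ a \emph{false joint} if neither $J+1$ nor $J+2$ is rigid, but $\ip{m_1}{p_2}=0$ for every motion with $J$ pinned. The aim of this section is to prove the following.

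\begin{thm}\label{thm:five}
Every non-rigid affine 5-set $X$ belongs to a gadget $(X,Y)$. No graph has a false joint.
\end{thm}

We first derive three consequences. For graphs on $n$ vertices, they use Theorem \ref{thm:five} only for graphs on fewer than $n$ vertices, so they are available in its inductive proof. Part (b) of the first has an analogue for the cofactor matroid in \cite{CJT}.

\begin{lem}\label{lem:K5}
\begin{enumerate}
\item Suppose $u$ has five neighbours, which have $k\ge2$ degrees of freedom in $H-u$, and no four of which are rigid in $H-u$. Then they have $k-2$ degrees of freedom in $H$.
\item The stresses of $\cl(H)$ are spanned by those of its copies of $K_5$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from Lemmas \ref{lem:deg5} and \ref{lem:gadget}(a). For (b), it suffices to consider the stress of a circuit. This has a vertex $u$ of degree four or five. In the latter case no four neighbours are rigid without $u$, by the minimality of a circuit. So, by (a), the neighbourhood $N$ of $u$ is rigid in the circuit, and $N+u$ is a clique of $\cl(H)$. Subtract stresses of copies of $K_5$ in this clique to make the row at $u$ zero, and use induction on the number of non-zero rows.
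\end{proof}

In particular, an edge of $\cl(H)$ which lies in no $K_5$ lies in no circuit, and so belongs to $H$. We call it a \emph{bridge}. The next proof uses the cone at a vertex, as in \cite{JJV}.

\begin{lem}\label{lem:degree}
Suppose $x$ lies in a $K_5$ of $\cl(H)$, and has $k$ pairwise non-adjacent neighbours in $\cl(H)$. Then at least three edges of $H$ at $x$ are not bridges, and $d_H(x)\ge k+2$. If $d_H(x)=k+2$ then exactly three are not bridges.
\end{lem}

\begin{proof}
Let $G=\cl(H)$. Suppose $x$ lies in $\beta$ bridges, and in the maximal cliques $B_1+x,\dots,B_b+x$ of size at least five. Put $B=\bigcup B_i$. Then $\beta+b\ge k$. The rows at $x$ of the stresses of $G$ lie in $\sum\Lambda(B_i+x)$, so
\[
d_H(x)\ge r(G)-r(G-x)\ge\beta+|B|-\sum_i(|B_i|-3).
\]
If $b=1$ the right hand side is $\beta+3$. Suppose $b\ge2$. The cone over a graph which is rigid in the plane is rigid in space \cite{W83}. So the $B_i$ are the vertex sets of the maximal planar-rigid subgraphs of the union of the cliques on the $B_i$. By \cite{LY}, this union has planar rank $\sum(2|B_i|-3)$, which is therefore at most $2|B|-4$. Hence $d_H(x)\ge\beta+2+3b/2\ge k+3$.
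\end{proof}

\begin{lem}\label{lem:loop}
Let $(X,Y)$ be a gadget of $H$, and suppose $X$ is affine in $H^s$. Then $\delta$ vanishes on $K(X,Y)$ for every motion of $H^s$.
\end{lem}

\begin{proof}
We may assume that $\delta_{ss}\neq0$ for some motion of $H^s$. The motions of $H^s$ then satisfy $\delta_{xy}=c_{xy}\delta_{ss}$, where the $c_{xy}$ are determined by the stresses of $G=\cl(H)$. The hypothesis gives $\sum_x\lambda^X_xc_{xy}=0$ for each $y\in Y$.

The vector $\lambda^X$ is not in the span of the $\lambda^B$, for $B$ a 5-clique of $G$. Otherwise Lemma \ref{lem:hall}(b) gives an affine set containing $X$ and some such $B$, and this set is rigid. So $K(G)$ projects onto $\C^X$, by Lemma \ref{lem:K5}(b). As $p$ varies in $K(G)^4$, the $c_{xy}$ stay fixed by Lemma \ref{lem:kernel}(a), while $\lambda^X$ varies freely. Hence every $c_{xy}$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:five}]
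Call $(H,X)$ \emph{bad} if $X$ is a non-rigid affine 5-set in no gadget, or if $X=I\cup J$ for a false joint. Let $\Phi$ be the space of linear equations on motions which say that $X$ is affine, or that $I$ and $J$ are rigid and $\ip{m_1}{p_2}=0$ after pinning $J$. It depends only on $p|_X$. Any subgraph of $\cl(H)$ whose motions satisfy $\Phi$ is also bad.

Two vertices are \emph{twins} if they have the same neighbourhood. Choose a bad pair with the least number $n$ of vertices, then with fewest edges, and then with most pairs of twins. Then $H$ has no stress and has at most $3n-7$ edges. Put $G=\cl(H)$.

\begin{claim}\label{c:X}
Every vertex of $X$ has degree at least four.
\end{claim}

\begin{proof}
By Lemma \ref{lem:gadget}(b) we may assume that we have a false joint. If $d(1)\le3$ then $\ip{m_2}{p_1}=0$ identically in $p_1$, so $J+2$ is rigid. The same applies to the vertex $2$.

Suppose $j\in J$ has $d(j)\le3$. A motion of $H-j$ determines a unique skew-symmetric $A$ with $m=Ap$ on $J-j$ and $\ip{m_1-Ap_1}{p_2}=0$. Its extension must have $m_j=Ap_j$. As the extension is unique, $j$ has a neighbour $a\notin J$. Then $\ip{m_a-Ap_a}{p_j}=0$ identically in $p_j$, so $J+a$ is rigid and $a\notin I$. Now $(I,J-j+a)$ is a false joint of $H-j$.
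\end{proof}

Let $T$ be the set of vertices outside $X$ of degree at most five.

\begin{claim}\label{c:T}
Each $u\in T$ has degree five. The motions of $H^u$ satisfy $\Phi$, and $N(u)$ is affine with at least two degrees of freedom in $H^u$.
\end{claim}

\begin{proof}
Let $N=N(u)$, and let $M$ be the space of motions of $H-u$ which satisfy $\Phi$. It is independent of $p_u$, and is a proper subspace by minimality. So $d(u)\ge4$, and $u$ imposes at most $d(u)-4$ conditions on $M$. Also $N$ is not rigid in $H$, or we could replace $u$ by a clique on $N$. Hence $d(u)=5$, the space $M$ is a hyperplane, and Lemma \ref{lem:deg5} applies. In case (a), $M$ is the kernel of $f_u$, and the claim holds. In case (b), $M$ is the kernel of the condition imposed by the four edges from $u$ to the rigid set, so we could replace $u$ by a clique on that set.

In case (c), let $H'$ be $H-u$ with the edges inside $I$ and $J$ added. Pin $J$, and put $y=w_2p_1-w_1p_2$ and $m_y=w_2m_1-w_1m_2$. If $m_y=0$ for all motions of $H'$, then $(I,J)$ is a false joint of $H'$. Otherwise $m_y\neq0$ outside $M$. Since $\ip{m_y}{y}=0$, there is a $j\in J$ with $\ip{m_y}{p_j}\neq0$ outside $M$. The motions of $H'+1j+2j$ are then those in $M$ with $\ip{\ell}{p_j}=0$, so $(I,J)$ is a false joint of this smaller graph.
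\end{proof}

\begin{claim}\label{c:indep}
No two vertices of $T$ are adjacent.
\end{claim}

\begin{proof}
Suppose $u,v\in T$ are adjacent. Each equation in $\Phi$ is a unique combination of edge and loop equations, and this uses neither of the loops at $u$ and $v$. Write a motion of $H-u-v$ as $Ap$ on $N(v)-u$ and as $Bp$ on $N(u)-v$. Without these two loops, it extends if and only if $\ip{p_v}{(A+B^T)p_u}=0$. So this condition is equivalent to $\Phi$, which is independent of $p_u$ and $p_v$. Hence $\Phi$ implies $B=-A^T$.

For a motion of $H$, the quadric $\ip{z}{Az}$ therefore vanishes on $N(u)\cup N(v)$ and is singular on $N(u)\cap N(v)$. If this intersection has size $0,1,2$ or at least $3$, we obtain respectively a quadric through ten generic points, a conic through eight, two planes through a line and six further points, or a double plane through at least six points. So the quadric is zero and $N(v)$ is rigid, contrary to Claim \ref{c:T}.
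\end{proof}

Let $T_0$ consist of those $v\in T$ for which $X_v=N(v)$ lies in a gadget $(X_v,Y_v)$, and let $T_1=T-T_0$. Note that $v\in Y_v$. The next step is a Zykov symmetrisation.

\begin{claim}\label{c:twins}
Any two vertices of $T_1$ are twins.
\end{claim}

\begin{proof}
Suppose $u,v\in T_1$ are not twins, and that $v$ has at least as many twins as $u$. Consider the motions of $H-u-v$. On these, $\Phi$ lies in the plane $W$ spanned by $f_u$ and $f_v$, and by minimality $W=\Phi+\C f_u=\Phi+\C f_v$. So $W$ is independent of $p_u$ and $p_v$. The functionals $f_v$ span $W$ as $p_v$ varies, since otherwise $(H-u,N(v))$ would be bad.

Form $H_1$ from $H-u$ by adding a twin $v'$ of $v$. Then $H_1^{v'}$ and $H^u$ have the same motions on $V-u$. So $N(u)$ is affine and not rigid in $H_1$. If $H_1$ had a gadget $(N(u),Y)$, then Lemma \ref{lem:loop} would give $K(N(u),Y-v')\subseteq G$, and hence $u\in T_0$. So $(H_1,N(u))$ is bad. It has as many vertices and edges as $H$, and more pairs of twins.
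\end{proof}

\begin{claim}\label{c:seven}
If $v\in T_0$ and $x\in X_v-X$, then $d(x)\ge7$.
\end{claim}

\begin{proof}
By Claim \ref{c:indep}, we may suppose that $d(x)=6$. Put $z=p_x$, $X_0=X_v-x$, $Y_0=Y_v-v$ and $D=N(x)-Y_v$. Then $|D|\ge2$ and $D\cap X_v=\emptyset$. Let $R=(H-x-v)\cup K(X_0,Y_0)$. Write a motion of $R$ as $Ap$ on $X_0$, and put $Q(z)=\ip{z}{Az}$ and $\ell_a=m_a+A^Tp_a$. Then $\ell_a=0$ for $a\in Y_0$, and $Q$ lies in the net of quadrics through the seven points of $X_0\cup Y_0$. This net has finitely many base points.

By Lemma \ref{lem:loop}, the motions of $H^v$ correspond to the space $M'$ of motions of $R$ with $Q(z)=0$ and $\ip{\ell_a}{z}=0$ for all $a\in D$. As $H$ has no stress, $M'$ has codimension three in the motions of $H-x-v$. Let $M\supseteq M'$ be the space of motions of $R$ satisfying $\Phi$. It is independent of $z$, and is a proper subspace by minimality. So $M'$ has codimension at most two in $M$. By Claim \ref{c:T}, the quadrics $Q$ span two dimensions on $M'$, and hence span the whole net on $M$.

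On $M$, the functional $Q(z)$ is not in the span of the $\ip{\ell_a}{z}$. Otherwise there is an identity $\alpha Q(z)=\beta\ip{\ell_a}{z}+\gamma\ip{\ell_b}{z}$, where $\alpha\neq0$, $\beta$, $\gamma$ are forms in $z$ with no common factor, and $\beta,\gamma$ have degree $\deg\alpha+1$. A common factor of $\beta$ and $\gamma$ would divide every $Q$, so they are non-zero and coprime. The ideal $(\beta,\gamma)$ is then unmixed, and a general member of the net is not a zero divisor modulo it. So $\alpha\in(\beta,\gamma)$, which is impossible by degree.

It follows that the $\ip{\ell_a}{z}$ are proportional on $M$. Each $\ell_a$, $a\in D$, is non-zero on some motion of $H$, by Lemma \ref{lem:gadget}(a), although $\ip{\ell_a}{z}$ vanishes there. So the bilinear form $\ip{\ell_a}{z}$ on $M\times\C^4$ has rank at least two, and is irreducible. Hence, for two vertices $a,b\in D$, we have $\ell_b=w\ell_a$ on $M$ for a constant $w\ne0$. Also $M'$ has codimension two in $M$, so $M$ is a hyperplane in the motions of $R$.

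If $\ell_b=w\ell_a$ for all motions of $R$, put $R'=R$. Otherwise choose $x'\in X_0$ with $\ip{\ell_b-w\ell_a}{p_{x'}}\ne0$ outside $M$, and put $R'=R+ax'+bx'$. All motions of $R'$ satisfy $\ell_b=w\ell_a$, and they include a subspace of codimension at most one in $M$.

Suppose $p_b-wp_a$ lies in the span of $p(Y_0)$. Then $Y_0+a+b$ is affine in $R'$. No member of the net contains the plane of $Y_0$, so $Y_0$ has at least two degrees of freedom in $R'$. This contradicts minimality and Lemma \ref{lem:gadget}(a).

Otherwise form $H'$ from $R'$ by joining $x$ to $Y_0+a+b$. These five edges force $m_x=Az$, so $X_v$ is affine in $H'$. It is not rigid, since the motions of $H'$ include a subspace of codimension at most one in $M'$. By minimality, $H'$ has a gadget $(X_v,Y')$. As $x$ has degree five, Lemma \ref{lem:degree} gives $Y'\subseteq Y_0+a+b$. So $\ell_a$ or $\ell_b$ vanishes on all motions of $H'$. Then both do, and $X_v$ has five common neighbours in $\cl(H')$, a contradiction.
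\end{proof}

If $T_1\neq\emptyset$, replace $X$ by the neighbourhood of a vertex of $T_1$. The new pair is again extremal, so all the claims apply to it. Thus we may assume that every vertex of $T_1$ has neighbourhood $X$, and hence that $k=|T_1|\le3$.

By Lemma \ref{lem:degree}, a vertex $v\in T_0$ lies in no $K_5$ of $G$. So its edges are bridges, and $Y_v$ is the only set $Y$ of a gadget which contains it. Call a vertex $x$ \emph{special} if it has degree seven and at least six neighbours in $T_0$. Such a vertex lies in no $K_5$. Its neighbourhood is therefore $Y_v\cup Y_{v'}$ for some $v,v'\in T_0$, where $Y_v\cap Y_{v'}=\{y\}$ and $y$ is its only neighbour outside $T_0$. Call $y$ the \emph{donor} of $x$.

If $y$ lies in a $K_5$ of $G$, then $d(y)\ge7$ and $y$ is in at most $d(y)-3$ bridges. Otherwise $d(y)\ge|X_v\cup X_{v'}|\ge8$. To see the last inequality, put $t=|X_v\cap X_{v'}|$. The two gadgets have $17-t$ vertices and $40-t$ edges, so contain a circuit if $t\ge3$. But all their edges are bridges or incident with $y$.

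Give each vertex the charge $d-6$, where $d$ is its degree. Each vertex now sends $1/5$ to each neighbour in $T_0$, and each special vertex receives $1/5$ from its donor. All transfers are along bridges. By Claims \ref{c:indep} and \ref{c:seven} and the last paragraph, every vertex outside $X\cup T_1$ ends with non-negative charge. By Claim \ref{c:X}, each vertex of $X$ ends with at least $-2-(4-k)/5$. So the total is at least $-14$.

The total is also at most $-14$, so equality holds throughout. Take $x\in X$. It has degree four, so is not a donor, and all its neighbours lie in $T$. At least one, say $v$, lies in $T_0$. By Lemma \ref{lem:degree}, $N_G(x)=Y_v$. Hence $x$ is not linked to another vertex of $X$, and $X$ is affine rather than a false joint.

Write a motion of $G-x$ as $Ap$ on $X_v-x$ and as $(A+B)p$ on $X-x$, and put $Q(z)=\ip{z}{Az}$. The motion extends to $x$ when $Q(p_x)=0$, and then $Bp_x=0$. So any two motions satisfy $Q_2(z)B_1z=Q_1(z)B_2z$ identically. The quadrics $Q$ span the pencil through eight generic points, whose members are irreducible. Hence $B=0$ always, and $(X,Y_v)$ is a gadget. This is the final contradiction.
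\end{proof}

\section{Pairs of Generic Configurations}\label{sec:pairs}

Let $p$ and $p'$ be generic configurations which give the same value to every $g_{vv}$. The \emph{equality graph} of the pair $(p,p')$ consists of all $uv$ for which they give the same value to $g_{uv}$. A graph is \emph{stable} if it is an intersection of equality graphs. Applying automorphisms of $\C$, we may use the same $p$ for all of them. Induced subgraphs of stable graphs are stable. A stress of $G$ is \emph{simple} if it is a sum of stresses of copies of $K_5$ and $K_{5,5}$ in $G$. In this section we prove:

\begin{thm}\label{thm:simple}
Every stress of a stable graph is simple.
\end{thm}

Put $q_v=(p_v,p'_v)\in\C^8$, and give $\C^8$ the non-degenerate form $\Delta$ with $\Delta(q_u,q_v)=\ip{p'_u}{p'_v}-\ip{p_u}{p_v}$. We identify $v$ with $q_v$. The vertices are isotropic, and the edges of the equality graph are the orthogonal pairs. A clique with at least four vertices spans a totally isotropic 4-space, which is its own orthogonal complement. The sides of a $K_{5,5}$ span two 4-spaces, each the orthogonal complement of the other.

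Part (a) below is Connelly's observation \cite{Co}, and part (d) is a version of Tanigawa's vertex removal argument \cite{Ta}.

\begin{lem}\label{lem:eq}
Let $G$ be the equality graph of $(p,p')$.
\begin{enumerate}
\item Each row of a stress of $G$ is a linear dependency of $q$.
\item If $H\subseteq G$, there is a pair $(p,p'')$ whose equality graph lies in $\cl(H)$, such that $p'$ and $p''$ give the same value to $g_e$ for all $e\in\cl(H)$.
\item If a 4-set $Z$ is rigid in $G-v$, and $v$ lies in its span, then $Z$ is a clique.
\item If $Z\subseteq N_G(v)$ is rigid in $G-v$ and $|Z|\ge4$, then $Z$ is a clique.
\item If a $K_{5,5}$ in $G$ is not contained in a clique, then neither side contains an edge or has a sixth common neighbour.
\end{enumerate}
Parts {\rm(d)} and {\rm(e)} hold for all stable graphs.
\end{lem}

\begin{proof}
(a) The stresses are spanned by the gradients of the polynomial relations among the $g_e$, and these gradients agree at $p$ and $p'$.

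(b) Apply an automorphism over the algebraic closure of $F(H)$ which makes $p'$ algebraically independent of $p$ over this field.

(c) Write $q_v=\sum_Z\zeta_iq_i$. The matrix of $\Delta$ on $Z$ is algebraic over $F(G-v)$, so is independent of $p_v$. Its quadratic form vanishes at the generic vector $\zeta$, so it is zero.

(d) For each 4-subset of $Z$ there is a stress whose row at $v$ is supported on that subset and $v$. Apply (a) and (c).

(e) Otherwise Lemma \ref{lem:gadget}(a) shows that one side is rigid in $G-v$, for $v$ in the other side. By (d) it is a clique, and its span contains the other side.
\end{proof}

\subsection{Mirrors}

Let $G$ be an equality graph. A stress $\Omega$ has a \emph{mirror} at $v$ if its row $\mu$ at $v$ has support $N+v$, where $|N|=5$ and $N$ is not a clique. For $H\subseteq G-v$, we write $H+v$ for $H$ together with the five edges from $v$ to $N$. Let $\gamma'$ be the Gram matrix of $p'|_N$.

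\begin{lem}\label{lem:mirror}
Suppose $\Omega$ has a mirror at $v$ and is supported on $H+v$.
\begin{enumerate}
\item In $H$, the set $N$ has one degree of freedom, and no four of its vertices are rigid. An edge of $G-v$ which is linked in $H+v$ is linked in $H$.
\item The span of $N$ has dimension five, and its isotropic vectors form two 4-spaces $\Pi_1,\Pi_2$. We have $v\in\pi:=\Pi_1\cap\Pi_2$ and $N=I\cup J$, where $I=\{1,2\}\subseteq\Pi_1-\Pi_2$ and $J\subseteq\Pi_2$. At most one vertex of $J$ lies in $\pi$.
\item Let $m$ be a motion of $H$, with $J$ pinned, which is non-zero on $I$. Then $\ip{m_1}{p_2}\ne0$. With $\nu=\mu_1m_1+\mu_2m_2$, the first projection of $\pi$ is $\nu^\perp$, and $\gamma'$ is the Gram matrix obtained from $p|_N$ by reflecting $p(J)$ in $\nu^\perp$.
\item Both $\gamma'$ and $\mu_1/\mu_2$ are transcendental over $\Q(p|_{V-v})$.
\end{enumerate}
\end{lem}

\begin{proof}
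The set $N$ is not rigid in $G-v$, by Lemma \ref{lem:eq}(d). So, up to scale, $\mu$ is the only row of a stress which is supported on $N+v$. Hence no four vertices of $N$ are rigid, and Lemma \ref{lem:K5}(a) gives one degree of freedom. If $e$ is linked in $H+v$ but not in $H$, then $N$ is rigid in $H+e$. This proves (a).

Let $k=\Q(p|_{V-v})$ and scale $\mu$ so that $\mu_v=-1$. Over $k$, the vector $\mu|_N$ has transcendence degree four, and $\gamma'$ has transcendence degree at most one. The matrix $\Delta_N$ of $\Delta$ on $N$ is non-zero, has zero diagonal and annihilates $\mu|_N$. Hence it has rank two, $\gamma'$ is transcendental, and $\mu|_N$ is a generic point of $\ker\Delta_N$ over $k(\gamma')$.

As a quadratic form, $\Delta_N=wb$ for linear forms $w,b$ with disjoint supports. Both vanish at $\mu|_N$, so both supports have at least two elements. We may assume that $w$ has support $I=\{1,2\}$. If $\lambda^N$ were a dependency of $q$, it would be proportional to $\mu$ on $I$, giving a dependency on the 4-set $J+v$. So the span of $N$ is a copy of $\C^N$, and (b) holds with $\Pi_1=\ker b$ and $\Pi_2=\ker w$.

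We have $\ip{m_1}{p_2}\neq0$ because there is no false joint. So $m_1,m_2$ are linearly independent and $\nu\ne0$. The quadratic form $\delta(m)$ vanishes at $\mu|_N$, and hence on $\ker\Delta_N$. This shows that $\nu$ is orthogonal to the projection of $\pi$. Each $\Pi_i$ contains three vertices, and the normal to three generic vectors in $\C^4$ is not isotropic. So $\Pi_i$ projects injectively to both factors, and is the graph of an orthogonal map. These two maps are different and agree on $\nu^\perp$, so they differ by the reflection in $\nu^\perp$. This proves (c), and (d) follows.
\end{proof}

By (b), $\mu$ is the only dependency of $q$ on $N+v$, up to scale. The \emph{order} of the mirror is the number of vertices in $\pi$. It is $1$, $2$ or $3$.

\begin{lem}\label{lem:order}
A mirror has order three if and only if $\mu$ is the row at $v$ of a simple stress.
\end{lem}

\begin{proof}
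Suppose $v,y_1,y_2$ span $\pi$. As $\mu_1q_1+\mu_2q_2\in\pi$, the row $\mu$ is a sum of dependencies on the cliques $I\cup\{v,y_1,y_2\}$ and $J\cup\{v,y_1,y_2\}$. Each is the row at $v$ of a stress of its clique.

Conversely, suppose $\mu$ is in the span of the $\lambda^B$, where $B$ runs over the 5-cliques and the sides of copies of $K_{5,5}$. Choose a basis from these vectors, all of which are dependencies of $q$. Add $\lambda^N$ and $\lambda^{N+v-1}$, neither of which is. The resulting family is dependent, and a minimal dependent subfamily contains both new vectors. By Lemma \ref{lem:hall}(b), there is a set $U\supseteq N+v$ with $\Lambda(U)=\Lambda_1\oplus\C\lambda^N$, where $\Lambda_1$ is spanned by some of the $\lambda^B$. So $\Lambda_1$ is the space of dependencies of $q|_U$, and $U$ has the same span as $N$.

Hence $U$ is the union of the cliques $U_i=U\cap\Pi_i$. By Lemma \ref{lem:eq}(e), each set $B$ used for $\Lambda_1$ is a clique, so lies in $U_1$ or $U_2$. Thus $\mu=\mu'+\mu''$ with $\mu'\in\Lambda(U_1)$ and $\mu''\in\Lambda(U_2)$. The dependency $\mu'$ is non-zero and is supported on $I\cup(U_1\cap U_2)$. So $|U_1\cap U_2|\ge3$.
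\end{proof}

The next lemma lets us transfer a mirror of order three from one graph to another.

\begin{lem}\label{lem:transfer}
Let $G$ be stable, and let a stress have a row $\mu$ at $v$ with support $N+v$, where $N=\{1,2\}\cup J$ is a 5-set which is not a clique. Suppose that $Z_1=\{1,2,y_1,y_2\}$ and $Z_2=J\cup\{y_1,y_2\}$ have size at least four and are rigid in $G-v$, and that $\mu_1p_1+\mu_2p_2$ is in the span of $p_v,p_{y_1},p_{y_2}$. Then $\mu$ is the row at $v$ of a simple stress of $G$.
\end{lem}

\begin{proof}
Take any pair whose equality graph contains $G$. For a general linear map $T:\C^8\to\C^4$, the configuration $Tq$ is generic and has the same stress. Up to scale, it has only one row supported on $N+v$. So the last hypothesis holds for $Tq$, with the same $\mu$. It follows that $q_v,q_{y_1},q_{y_2}$ and $\mu_1q_1+\mu_2q_2$ are linearly dependent. By Lemma \ref{lem:eq}(c), $Z_1+v$ is a clique, and then $Z_2+v$ is a clique by Lemma \ref{lem:eq}(d). So both are cliques of $G$, and $\mu\in\Lambda(Z_1+v)+\Lambda(Z_2+v)$.
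\end{proof}

\subsection{The Stresses of a Stable Graph}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
We use induction on the number $n$ of vertices. The inductive hypothesis gives:
\begin{itemize}
\item[$(*)$] A stress of a stable graph on $n$ vertices is simple if one of its rows is zero, or is the corresponding row of a simple stress.
\end{itemize}
In particular, a stress with a mirror is simple if and only if that mirror has order three.

\begin{claim}\label{c:ten}
Let $G$ be stable, and let $H\subseteq G$ contain exactly one circuit $C$, whose stress $\Omega$ is not simple. Then at least ten vertices $v$ have $d_H(v)=d_C(v)=5$ and $\Omega_{vv}\neq0$, and have a neighbourhood in $C$ which is not a clique of $G$.
\end{claim}

\begin{proof}
By $(*)$, the circuit is spanning and none of its neighbourhoods is a clique of $G$. By Lemma \ref{lem:eq}(d), its minimum degree is at least five. Let $T$ be the set of vertices $v$ with $d_C(v)=5$ and $\Omega_{vv}=0$. Take $v\in T$. By Theorem \ref{thm:five}, $C-v$ has a gadget $(X,Y)$ with $X=N_C(v)$. For each $e\in K(X,Y)-C$, let $C_e$ be the circuit in $C-v+e$.

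Every $x\in X$ lies in some $C_e$. Otherwise the edges from $x$ to $Y$ are in $C$, and $K(X-x,Y)\subseteq\cl(C-v-x)$. For any pair whose equality graph contains $G$, and any $y\in Y$, we have $\sum_{i\in X-x}\lambda^X_i\Delta(q_i,q_y)=0$. The values of $\Delta$ here are independent of $p_x$, so they vanish. Thus $K(X,Y+v)\subseteq G$, contradicting $(*)$.

So $x$ lies in a $K_5$ of $\cl(C-v)$, and $d_C(x)\ge7$ by Lemma \ref{lem:degree}. Suppose $d_C(x)=7$ and $x$ has at least six neighbours in $T$. By the same lemma, $x$ has degree four in some $C_e$, with three of these edges in $C-v$. One of them joins $x$ to a vertex $u\in T$. As $\Omega_{uu}=0$, the set $X$ is affine in $(C-v)^u$. By Lemma \ref{lem:loop}, the stress of $C_e$ has zero diagonal entry at $u$. So $N_C(u)$ is a non-rigid affine set in $C_e-u$, where $x$ has degree three. This contradicts Lemma \ref{lem:gadget}(b).

Give each vertex the charge $d_H-6$, and let it send $1/5$ to each of its $C$-neighbours in $T$. Only vertices of the kind described in the claim end with negative charge, namely $-1$. As $|E(H)|\le3n-5$, there are at least ten of them.
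\end{proof}

In the next three claims, $G$ is an equality graph and $\Omega$ is a stress which is not simple, with mirrors at $u$ and $v$ and with $\Omega_{uv}=0$. We use subscripts to distinguish the two mirrors, and put $H_0=G-u-v$.

\begin{claim}\label{c:coupled}
Either $N_u$ is not rigid in $H_0+u$, or $N_v$ is not rigid in $H_0+v$.
\end{claim}

\begin{proof}
Suppose both are rigid. We use the notation of Lemma \ref{lem:mirror} for the mirror at $u$, with $H=H_0+v$. The set $N=N_u$ has at least two degrees of freedom in $H_0$. Otherwise the row of $\Omega$ at $u$ would be a row of a stress of $G-v$, contrary to $(*)$.

Let $R$ be the span of $m_1$ and $m_2$. Replacing $p$ by $Tp$, with $T\in GL_4(\Q)$, preserves genericity and replaces $m$ by $T^{-T}m$. The following open conditions hold for a suitable $T$, and so hold for $p$ itself: $R$ is non-degenerate, $R$ meets the span of $p(I)$ trivially, and the $R$-component of each $p_j$, $j\in J$, is zero or non-isotropic. So the Gram matrices $\Gamma$ and $\Gamma^\perp$ of the components of $p(I)$ in $R$ and $R^\perp$ are invertible. By Lemma \ref{lem:mirror}(c,d), $\gamma'$ is a generic point of the curve $\mathcal C$ of Gram matrices obtained by reflecting $p(J)$ in $\nu^\perp$, for $\nu\in R$.

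We first show that $r(H_0+1j+2j)=r(H_0)+2$ for some $j\in J$. Suppose not, and let $F_0$ be the algebraic closure of $F(H_0)$. Let $t_j$ be the squared norm of the $R$-component of $p_j$, and let $a_j\in\C^2$ consist of the inner products of its $R^\perp$-component with $p_1$ and $p_2$. If $t_j=0$ then $1j,2j\in H_0$, and $a_j$ has entries in $F_0$. Otherwise $(\gamma'_{1j},\gamma'_{2j})$ is a generic point of the conic
\[
(\xi-a_j)^T\Gamma^{-1}(\xi-a_j)=t_j .
\]
This point has transcendence degree at most one over $F_0$, so the conic is defined over $F_0$. Hence $a_j$ and $t_j\Gamma$ have entries in $F_0$, as does $\Gamma+\Gamma^\perp$. Now
\[
g_{jj}=t_j+a_j^T\big((\Gamma+\Gamma^\perp)-t_j^{-1}(t_j\Gamma)\big)^{-1}a_j
\]
is an equation for $t_j$ over $F_0$. It is non-trivial, as its right hand side is unbounded when $t_j\to\infty$. So $t_j\in F_0$. Some $t_j$ is non-zero, so $\Gamma$ and $\Gamma^\perp$ are defined over $F_0$. So is the Gram matrix of all five $R^\perp$-components, and hence so is that of the $R$-components of $p(J)$. Only the relative angle of $I$ and $J$ in the plane $R$ remains free. Thus $N$ has at most one degree of freedom in $H_0$, a contradiction.

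Fix such a $j$, and put $H_1=H_0+1j+2j$. Let $\gamma''\in\mathcal C$ come from the $\nu\in R$ orthogonal to $p_j$. Then $\gamma''_{ij}=g_{ij}$ for $i\in I$. Since $t_j\ne0$, these two pairs are not both linked in $H$. So $\gamma''$ is transcendental over the algebraic closure $F$ of $F(H)$. The curve $\mathcal C$ is defined over $F$, since $N$ has one degree of freedom in $H$. Hence some automorphism over $F$ takes $\gamma'$ to $\gamma''$. Applying it to $p'$, we obtain a pair on $V-u$ whose equality graph $G'$ contains $H_1+v$. The values of $\Delta$ on $N_v$ are unchanged, because $N_v$ is rigid in $H$. By Lemma \ref{lem:eq}(b), we may assume that $G'\subseteq\cl(H_1+v)$.

Some stress of $H_1+v$ uses $1j$ or $2j$, and by the choice of $j$ it has a non-zero row at $v$. So it has a mirror at $v$, with the same row as $\Omega$ up to scale. By induction, its space $\pi$ contains two further vertices $y_1,y_2$. By Lemma \ref{lem:mirror}(a), the cliques $I_v\cup\{y_1,y_2\}$ and $J_v\cup\{y_1,y_2\}$ of $G'$ are rigid in $H_1$. As $H_1\subseteq\cl(H_0+u)$, they are rigid in $G-v$. Lemma \ref{lem:transfer} and $(*)$ now show that $\Omega$ is simple.
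\end{proof}

\begin{claim}\label{c:clone}
Suppose $N_v$ is not rigid in $H_0+v$. Then the pair on $V-u$ extends to a new vertex $v'\in\pi_v$. Its equality graph has a stress with a mirror at $v$, with the same set $N_v$, which uses only edges in the support of $\Omega$ and edges from $v'$ to $N_v$.
\end{claim}

\begin{proof}
Some pair $e$ in $N_v$ is linked in $H_0+v+u$ but not in $H_0+v$. So $N_u$ is rigid in $H_0+v+e$. By Lemma \ref{lem:mirror}(d) at $u$, the value of $g_e$ at $p'$ is transcendental over $\Q(p|_{V-u})$. By Lemma \ref{lem:mirror}(c) at $v$, so is the hyperplane onto which $\pi_v$ projects. A general point of this hyperplane therefore extends $p|_{V-u}$ to a generic configuration. The same holds for $p'$, so we may take $q_{v'}$ to be a general point of $\pi_v$.

Let $H$ be the support of $\Omega$. Then $N_v$ has one degree of freedom in $H-v$, and at most three in $H-u-v$. By Lemma \ref{lem:K5}(a), it has at most one after $v'$ is joined to $N_v$. So adding $v$ as well gives a stress with a non-zero row at $v$.
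\end{proof}

\begin{claim}\label{c:ufd}
If the mirror at $u$ has order at least two, then $\pi_v$ contains no vertex other than $u$ and $v$.
\end{claim}

\begin{proof}
Suppose $c\in\pi_v$ is another vertex. Put $Z_1=I_v+v+c$ and $Z_2=J_v+v$, and define cliques $Z_3,Z_4$ similarly for $u$. Let $\epsilon_v=\det p(Z_1)\det p(Z_2)$ and $\epsilon_u=\det p(Z_3)\det p(Z_4)$.

An automorphism $\tau$ of $\C$ over $F(G)$ acts on $p(Z_1)$ and on $p(Z_2+c)$ as orthogonal maps. These agree on $p_v$, $p_c$ and $\mu_1p_1+\mu_2p_2$, so are equal or differ by a reflection. Hence $\tau\epsilon_v=\epsilon_v$ if $\tau$ fixes the Gram matrix of $N_v$, and $\tau\epsilon_v=-\epsilon_v$ otherwise. The same holds for $u$. An automorphism taking $p$ to $p'$ changes both signs.

Suppose $\epsilon_u\epsilon_v\notin F(G)$. Then each sign can be changed on its own. If $\tau$ changes only $\epsilon_v$, then the pair $(p,\tau p)$ has a mirror at $v$ and has $N_u$ as a clique. By Lemma \ref{lem:mirror}(a), $N_u$ is rigid in $H_0+u$. Similarly $N_v$ is rigid in $H_0+v$, contradicting Claim \ref{c:coupled}.

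So the product of the Gram determinants $D_1,\dots,D_4$ of the $Z_i$ is a square in $F(G)$. Restrict this identity to $K^4$, where $K=K(G)$. By Lemma \ref{lem:kernel}(b), the $g_e$ generate a polynomial ring there. Each $D_i$ is the determinant of a symmetric matrix of independent linear forms, so is irreducible. Hence the $D_i$ are proportional in pairs. If $D_i$ and $D_j$ are proportional, then $Z_i$ and $Z_j$ have the same span in $K^*$. They then have the same span in $\C^8$, since the columns of $q$ lie in $K$. The spans of $Z_1$ and $Z_2$ differ, so $\pi_u=\pi_v$. This contains $u,v,c$, so $\Omega$ is simple.
\end{proof}

Suppose now that some equality graph on $n$ vertices has a stress which is not simple. Then it has such a stress on a circuit, and by Claim \ref{c:ten} this has two non-adjacent mirrors. If both have order one, then Claims \ref{c:coupled} and \ref{c:clone} produce a mirror of order two. So in any case we have an equality graph $G$ on $n$ vertices, and a mirror of order two, at $v$ say. Let $c$ be the other vertex in $\pi$.

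We may assume that $c\in N$. If not, subtract a multiple of the stress of the clique $J+v+c$ to cancel the entry of $\mu$ at some $j\in J$. The new row is non-zero at $1,2,c$, and $N-j+c$ is not a clique. If the row vanished at another vertex of $J$, then the third would lie in $\pi$. If it vanished at $v$, then $N-j+c$ would be a non-rigid affine set in $G-v$ containing an edge, contrary to Theorem \ref{thm:five}. So we again have a mirror, with the same $\pi$.

Write $N=\{1,2,3,4,c\}$. The pairs $\{1,2\}$ and $\{3,4\}$ now play symmetric roles. Choose a base $H$ of $G-v$ containing the triangles $12c$ and $34c$. Then $H+v$ has a unique circuit, whose stress $\Omega$ has row $\mu$ at $v$ and is not simple.

The vertex $c$ has degree at least six in $H+v$. Otherwise its row is a multiple of $\mu$, so $\Omega-\mu\mu^T/\mu_v$ has zero rows at $v$ and $c$. Then every motion of $H-c$ satisfies $\sum_{i\in\{1,2\},\,j\in\{3,4\}}\mu_i\delta_{ij}\mu_j=0$. The set $\{1,2,3,4\}$ is not rigid in $H$, so has at least two degrees of freedom in $H-c$. Two independent bilinear equations of this kind force $\mu_1/\mu_2$ or $\mu_3/\mu_4$ to be algebraic over their coefficients. This contradicts Lemma \ref{lem:mirror}(d).

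By Claim \ref{c:ten}, $\Omega$ therefore has at least five mirrors outside $N+v$. The circuit is not $K_5$, so two of them, at $s$ and $u$ say, are non-adjacent. Both have order one, by Claim \ref{c:ufd}. By Claims \ref{c:coupled} and \ref{c:clone} we may, after relabelling, replace $u$ by a vertex $s'\in\pi_s$. The new stress has a mirror of order two at $s$, so is not simple. By $(*)$ its row at $v$ is non-zero, so it still has a mirror at $v$, with $c\in\pi_v$. This contradicts Claim \ref{c:ufd}, and proves the theorem for equality graphs on $n$ vertices.

Finally, suppose a circuit $C$ in a stable graph $G$ has a stress which is not simple. Take $v$ as in Claim \ref{c:ten}. Some equality graph $G'\supseteq C$ has a mirror at $v$, and we may assume $G'\subseteq\cl(C)$ by Lemma \ref{lem:eq}(b). This mirror has order three. By Lemma \ref{lem:mirror}(a), the hypotheses of Lemma \ref{lem:transfer} hold in $G$. So the stress is simple by $(*)$.
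\end{proof}

\section{Optimal Covers}\label{sec:covers}

We can now describe stable graphs by covers.

\begin{thm}\label{thm:stablecover}
Let $G$ be stable. Its maximal cliques of size at least five, and its copies of $K_{5,5}$ which are not contained in cliques, are the pieces of a cover. Their stresses span $S(G)$.
\end{thm}

\begin{proof}
List the cliques and the sides of these copies of $K_{5,5}$, allowing repetitions. By Theorem \ref{thm:simple}, it suffices to verify \eqref{eq:sparse}. Suppose it fails for $\mathcal Y$, and choose a basis of each $\Lambda(X)$, $X\in\mathcal Y$, from 5-subsets of $X$. If all these vectors are independent, they span $\Lambda(\bigcup\mathcal Y)$. Otherwise we apply Lemma \ref{lem:hall}(b). Either way, some $\Lambda(U)$ is spanned by vectors which come from at least two members $X,X'$.

For every pair whose equality graph contains $G$, the span of $U$ then has dimension four, so $X$ and $X'$ have the same span. If one of them is a clique then so is $X\cup X'$, contradicting maximality or Lemma \ref{lem:eq}(e). If both are sides, with opposite sides $Y$ and $Y'$, then $X\cup X'$ is always orthogonal to $Y\cup Y'$. This also contradicts Lemma \ref{lem:eq}(e).
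\end{proof}

Let $\bar G$ be the graph of all pairs which are globally linked in $G$ in $\C^3$. The next proof uses the Pogorelov map, see \cite{SW}.

\begin{lem}\label{lem:closure}
The graph $\bar G$ is stable, and $\bar G=G_\X$ for an optimal cover $\X$ of $G$. A cover is optimal if and only if its value is $r(G)$.
\end{lem}

\begin{proof}
If $uv\notin\bar G$, then some automorphism of $\C$ fixes every $d_e$, $e\in \bar G$, and moves $d_{uv}$. Let it take $\rho$ to $\rho'$. Put $s_i=\ip{\rho'_i}{\rho'_i}-\ip{\rho_i}{\rho_i}$, and for new transcendentals $c$ and $t_i$ put
\[
p_i=t_i\big((c+s_i/c)/2,\ \rho_i\big),\qquad p'_i=t_i\big((c-s_i/c)/2,\ \rho'_i\big).
\]
Both configurations are generic, as we see by letting $c\to\infty$ in a supposed relation among their coordinate ratios. Also $\Delta(q_i,q_j)=t_it_j(d_{ij}-d'_{ij})/2$. So their equality graph contains $\bar G$ but not $uv$, and $\bar G$ is stable.

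Let $\X$ be the cover given by Theorem \ref{thm:stablecover}. Every edge of $\bar G-G$ lies in a circuit, and hence in a piece. So $\bar G=G_\X$ and $\val(\X)=r(\bar G)=r(G)$. No cover has smaller value, by Lemma \ref{lem:cover}.
\end{proof}

\begin{lem}\label{lem:completion}
If $\X'$ is a completion of $\X$, then every edge of $G_{\X'}$ is globally linked in $G_\X$.
\end{lem}

\begin{proof}
Suppose there are $t$ new pieces, and hence $t$ new edges. In each new piece, the new edges share a vertex. So the equations \eqref{eq:det} are $t$ linear equations in the $t$ new variables $d_e$. Their coefficients are the entries of the stresses of the new pieces. No non-trivial combination of these stresses lies in $S(G_\X)$, by Lemma \ref{lem:cover}. So the system has a unique solution.
\end{proof}

\section{Globally Linked Pairs}\label{sec:main}

It remains to show that the pieces of $\bar G$ come only from stresses of $G$ and from completions. The idea is that any other piece would create a point near which two solutions of the length equations merge.

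\subsection{Folds}

Throughout this subsection, $\X$ is an optimal cover of $G$ with $G_\X\subseteq\bar G$, and $p$ is real. Let $K=K(G)$, let $\Lambda_G=K^\perp$ be the span of the rows of the stresses of $G$, and put $U=\C^V/\Lambda_G$. Thus $K^4=\Hom(U,\C^4)$. Each stress is a sum of stresses of pieces, so Lemma \ref{lem:cover} gives $\Lambda_G=\bigoplus_\X(\Lambda_G\cap\Lambda(X))$.

For $X\in\X$, let $N_X\subseteq U_X$ be the images of $\Lambda(X)\subseteq\C^X$ in $U$. The $N_X$ are linearly independent, and $\dim U_X/N_X=4$. If $X$ and $Y$ are matched then $\dim N_X=\dim N_Y\le1$. The stresses of the $i$th piece have image $T_i=\Sym^2N_X$ or $T_i=N_X\cdot N_Y$ in $\Sym^2U$.

Let $W\subseteq W'\subseteq\Sym^2U$ be spanned by the edges and loops of $G$ and of $G_\X$ respectively. All edges of $G_\X$ are linked in $G$, so Lemma \ref{lem:kernel}(b) gives
\begin{equation}\label{eq:split}
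W'=W\oplus\bigoplus_iT_i .
\end{equation}
Let $\D=(W'/W)^*$. An element $\delta\in\D$ is determined by its values on the edges of $G_\X-G$. It defines a symmetric form on $U_X$ when $X$ is unmatched, and a bilinear form on $U_X\times U_Y$ when $X$ and $Y$ are matched.

Fix $Z\in\X$ with $N_Z\ne0$, and number its piece $0$. Let $\D_0\subseteq\D$ be the annihilator of the $T_i$ with $i\neq0$. For a subspace $N$ of codimension four in $U_Z$, let $T_0(N)$ be obtained from $T_0$ by replacing $N_Z$ with $N$. Suppose the pairing of $T_0(N)$ with $\D_0$ has corank one, with kernels spanned by $\alpha_0=\sum\alpha_{ab}n_an_b$ and $\delta$. We call $N$ a \emph{fold} if in addition
\[
\eta=\sum\alpha_{ab}\,\delta(n_a,\cdot)\otimes\delta(\cdot,n_b)\neq0 .
\]
Here $(\alpha_{ab})$ is symmetric if $Z$ is unmatched, and the sum has a single term if $Z$ is matched.

\begin{lem}\label{lem:fold}
No irreducible hypersurface in the Grassmannian of these subspaces $N$ has a fold as its general point.
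\end{lem}

\begin{proof}
Suppose $N$ is a general point of such a hypersurface. Let $U_0=U/\sum_{X\ne Z}N_X$. The space $U_Z$ embeds in $U_0$, and each other $U_X$ has a 4-dimensional image $\Pi_X$. We have $\Pi_X\not\subseteq U_Z$. Otherwise Lemma \ref{lem:cover} would put a vertex of $X-Z$ and four vertices of $Z$ in a common member, contrary to \eqref{eq:sparse}. So $\dim(\Pi_X\cap U_Z)\le3$, and the subspaces meeting $\Pi_X\cap U_Z$ non-trivially have codimension at least two in the Grassmannian. Hence each $\Pi_X$ embeds in $U_0/N$, where it differs from $\Pi_Z=U_Z/N$. From now on we use $N$ in place of $N_Z$.

Let $\ell$ be a general linear function on $U_0/N$. For any linear function on $U_Z$, the subspaces in its kernel form a projective variety of positive dimension, which meets our hypersurface. So $\ell$ is also a general linear function on $U_0$. If $\xi\in K^3$ is general, then $(\ell,\xi)$ specialises to $p$, and so is a generic configuration.

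For $\xi\in K^3$, consider the framework $\rho_v=\xi_v/\ell_v$. Its squared edge lengths are the values of $\xi\xi^T$ on the elements $(u/\ell_u-v/\ell_v)^2$ of $\Sym^2U$. Let $W_\ell$ and $W'_\ell$ be the spans of these elements for $G$ and $G_\X$. Every stress at a generic configuration $(\ell,\xi)$ is a combination of such squares. So \eqref{eq:split}, applied at that configuration, gives $W'_\ell/W_\ell=W'/W$. Let $\mathcal V\subseteq(W'_\ell)^*$ be the closure of the image of $K^3$. The projection $\mathcal V\to W_\ell^*$, along $\D$, is dominant by Lemma \ref{lem:kernel}(b). It is birational because $G_\X\subseteq\bar G$.

Now let $\xi$ be a general linear map from $U_0/N$ to $\C^3$, with image $y\in\mathcal V$. A point of $(W'_\ell)^*$ defines, for each piece, a bilinear form on the corresponding spaces $U_X\cap\ker\ell$. On $\mathcal V$ these forms have rank at most three, and at $y$ they have rank three and kernels $N_X$. Near $y$ the rank conditions say that certain Schur complements vanish. The differentials of these equations form a basis of $\bigoplus T_i$, where $T_0$ now means $T_0(N)$. There are $\dim\D$ of them, so they define $\mathcal V$ near $y$.

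Restrict the equations to $y+\D$. Their linear parts have corank one, with kernel $\C\delta$, and satisfy one relation $\alpha=\sum\alpha_i$. Let $\gamma_i$ be the invertible $3\times3$ matrix which $y$ induces for the $i$th piece on the spaces $\Pi_X\cap\ker\ell$. Define $\eta_i$ from $\alpha_i$ and $\delta$ as above, and restrict it to the same spaces. At $y+t\delta$, the combination $\alpha$ of the Schur complements is
\[
-t^2\sum_i\tr(\eta_i\gamma_i^{-1})+O(t^3).
\]

We show that the sum is non-zero. Let $\xi_X$ be the restriction of $\xi$ to $\Pi_X\cap\ker\ell$. As $\ell$ is general, $\eta_0\neq0$, and $\det\xi_Z$ is not proportional to any other $\det\xi_X$. So the terms with $i\ne0$ have no pole along $\det\xi_Z=0$. If $Z$ is unmatched then $\gamma_0=\xi_Z^T\xi_Z$, and the remaining term does have such a pole. If $Z$ is matched to $Y$, that term is $\ip{\xi_Z^{-T}a}{\xi_Y^{-T}b}$ for non-zero linear forms $a,b$. Its residue is a non-zero multiple of $a(k)\,b(\xi_Y^{-1}\nu)$, where $k$ spans the kernel of $\xi_Z$ and $\nu$ is normal to its image. Here $k$ is general, and composing $\xi$ with a general element of $GL_3$ makes the second factor non-zero. So again there is a pole.

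Thus $y$ is an isolated point of its fibre, of multiplicity two, and nearby general fibres contain two points. This contradicts birationality.
\end{proof}

The next proof uses the properness of the real length map, as in \cite{GHT}.

\begin{lem}\label{lem:cliques}
If $Z\in\X$ is unmatched then $N_Z=0$.
\end{lem}

\begin{proof}
Suppose $k=\dim U_Z\ge5$. By \eqref{eq:split}, $\D_0$ embeds in $\Sym^2U_Z^*$, and the Gram map
\[
\phi:\Hom(U_Z,\C^4)\to\Sym^2U_Z^*/\D_0
\]
is a submersion at $p$ onto a space of dimension $4k-6$. Elements of $\D_0$ vanish on the loops, so $\phi$ determines each $g_{vv}$, $v\in Z$. Hence $\phi$ is proper on real points. Its real image is a closed semialgebraic set with non-empty interior, contained in a half-space. The boundary of this set has dimension $4k-7$ and consists of critical values.

Forms of rank at most three make up a set of dimension $3k-3<4k-7$, and $O(4)$ acts freely on maps of rank four. So the critical locus has a component $\mathcal Z$ of codimension one whose image has dimension $4k-7$. At a general $P\in\mathcal Z$, the differential of $\phi$ has corank one, and its kernel contains a vector $\dot P$ which is not tangent to $\mathcal Z$. The cokernel is dual to the annihilator of $\D_0$ in $\Sym^2\ker P$. Thus $\mathcal Z$ comes from a hypersurface in the Grassmannian, and we obtain $\alpha_0$ and $\delta$, with $\delta(n,\cdot)=\ip{\dot Pn}{P(\cdot)}$ for $n\in\ker P$.

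If $\dot P\alpha_0=0$, then $(P+t\dot P)\alpha_0=0$ for all $t$. All these points would be critical, making $\dot P$ tangent to $\mathcal Z$. So $\dot P\alpha_0\ne0$. The derivative of the Jacobian determinant of $\phi$, taken modulo rotations, is a non-zero multiple of $P_1\mapsto\tr(P_1\alpha_0\dot P^T)$. This is non-zero, so its kernel is the tangent space of $\mathcal Z$. Hence $\tr(\dot P\alpha_0\dot P^T)\neq0$. But $\dot P\alpha_0\dot P^T$ is the matrix of $\eta$. So $\ker P$ is a fold, contradicting Lemma \ref{lem:fold}.
\end{proof}

Let $\X_0$ consist of the members with $N_X=0$. Then $\Lambda_G=\bigoplus_{\X_0}\Lambda(X)$, and $\X-\X_0$ consists of $t=\dim\D$ matched pairs.

\begin{lem}\label{lem:X0}
The cover $\X_0$ is optimal, and $\D=\C^D$ where $D=E(G_\X)-E(G_{\X_0})$.
\end{lem}

\begin{proof}
Let $\D'\supseteq\D$ be the space of vectors, supported on $G_\X-G$, which annihilate the stresses of the pieces of $\X_0$. These stresses span a space containing $S(G)$, so $\dim\D'=t$ and $\D'=\D$. Hence, on each piece of $\X_0$, the matrix of any $\delta\in\D'$ annihilates the corresponding spaces $\Lambda(X)$.

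Let $p$ vary, and take families $\delta(p)\in\D'(p)$ and $\Omega(p)$, where $\Omega$ is a stress of such a piece. Each term of $\dot\Omega$ has a factor in some $\Lambda(X)$, so $\delta$ annihilates $\dot\Omega$. Therefore $\dot\delta$ annihilates $\Omega$, and $\D'$ does not depend on $p$. The spaces $\Lambda(X)$ span $\C^X$ as $p$ varies, so $\delta$ vanishes on the pieces of $\X_0$. Thus $\D'=\C^D$ and $|D|=t$, which gives $\val(\X_0)=\val(\X)$.
\end{proof}

\begin{lem}\label{lem:star}
If $\X\ne\X_0$ then $\X_0$ has a completion.
\end{lem}

\begin{proof}
Let $D_i$ be the set of edges of $D$ in the $i$th piece outside $\X_0$. By \eqref{eq:split}, any $k$ of these sets cover at least $k$ edges. Choose a minimal non-empty family for which equality holds. Adding it to $\X_0$ gives an optimal cover, so we may assume that it is the whole of $\X-\X_0$. It suffices to show that the edges of each $D_i$ share a vertex.

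Suppose that piece $0$, with sides $Z$ and $Y$, has two disjoint edges in $D$. The line $\D_0=\C\delta$ is cut out by $t-1$ equations, each of the form $\sum_{ab\in D_i}\lambda_a\lambda'_b\delta_{ab}=0$. By Lemma \ref{lem:cover}, the vectors $\lambda,\lambda'$ in these equations are jointly generic. We show that $\delta$ is a generic point of $\mathbb P(\C^D)$.

Form an auxiliary graph on $D_i$ by joining $ab$ and $a'b'$ if they share a vertex, or if $ab',a'b\notin D_i$. This graph is connected. For each of its edges, we can specialise $\lambda,\lambda'$ so that the $i$th equation prescribes an arbitrary ratio $\delta_{ab}/\delta_{a'b'}$. Any $k\ge1$ of the $t-1$ sets $D_i$ cover at least $k+1$ elements, so the union of their auxiliary graphs contains a forest with $k$ edges. By Rado's theorem on independent transversals (see \cite{Ox}), we can choose one edge from each auxiliary graph to form a spanning tree on $D$. The specialised system has rank $t-1$ and any prescribed solution without zero entries. Hence $\delta$ is generic.

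In particular, $\delta$ has rank at least two on $\C^Z\times\C^Y$. Let $n$ be a general point of the hyperplane $\delta(n,\lambda^Y)=0$ in $U_Z=\C^Z$. Then $\delta(n,\cdot)$ and $\delta(\cdot,\lambda^Y)$ are non-zero. So $\C n$ is a fold, contradicting Lemma \ref{lem:fold}.
\end{proof}

\subsection{The Characterisations}

Write $\X_0(G)$ for the cover $\X_0$ obtained from the cover of $\bar G$ in Lemma \ref{lem:closure}.

\begin{lem}\label{lem:unique}
If $\X$ is an optimal cover of $G$, then $\X_0(G_\X)=\X$.
\end{lem}

\begin{proof}
For both covers, $\bigoplus\Lambda(X)$ is the span of the rows of the stresses of $G_\X$. Two members of a cover share at most three vertices, so Lemma \ref{lem:cover} shows that the covers have the same members. The stresses of the pieces of $\X$ are spanned by those of the pieces of $\X_0(G_\X)$, so the matchings also agree.
\end{proof}

\begin{thm}\label{thm:main}
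A pair $uv$ is globally linked in $G$ in $\C^3$ if and only if it is an edge of $G_\X$ for every optimal cover $\X$ which has no completion.
\end{thm}

\begin{proof}
By Lemmas \ref{lem:closure} and \ref{lem:completion}, $\bar G=G_\X$ for an optimal cover with no completion. Conversely, let $\X$ be any optimal cover with no completion, and put $H=G_\X$. By Lemmas \ref{lem:unique} and \ref{lem:star}, the cover of $\bar H$ is $\X$ itself. So $\bar G\subseteq\bar H=H$.
\end{proof}

\begin{thm}\label{thm:stress}
A pair $uv$ is stress-linked in $G$ in dimension three if and only if it is an edge of $G_\X$ for every optimal cover $\X$.
\end{thm}

\begin{proof}
Let $\X_0=\X_0(G)$. By Lemma \ref{lem:X0}, $G_{\X_0}$ has the same rank and stress kernel as $G$, so its edges are stress-linked. Conversely, let $uv\notin E$ be stress-linked, and let $\Omega$ be a stress of $G+uv$ which uses $uv$. The coordinates of any generic framework equivalent to $(G,\rho)$ lie in its stress kernel, by the argument for Lemma \ref{lem:eq}(a). So $\Omega$ is a stress of that framework too, and gives the same linear expression for $d_{uv}$. Thus $uv\in\bar G$. The rows of $\Omega$ lie in $\Lambda_G$, so $\Omega$ is a sum of stresses of pieces of $\X_0$. Hence $G_{\X_0}$ is the graph of stress-linked pairs.

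If $\X$ is any optimal cover, then a pair which is stress-linked in $G$ is stress-linked in $G_\X$. By the last paragraph and Lemma \ref{lem:unique}, it is an edge of $G_\X$.
\end{proof}

\begin{cor}
The pairs which are globally linked in $G$ in $\C^3$ can be found in randomised polynomial time.
\end{cor}

\begin{proof}
Repeat the following two steps until nothing changes. First add all stress-linked pairs. Then form the linear system \eqref{eq:det}, in the variables $d_e$ for non-edges $e$, over all ways of adding a vertex to a $K_{4,5}$ of the current graph to make a $K_{5,5}$, and add every pair whose variable it determines. Only globally linked pairs are added. The final graph $H$ satisfies $H=H_{\X_0(H)}$, and $\X_0(H)$ has no completion by the proof of Lemma \ref{lem:completion}. So $H=\bar G$. Each step consists of polynomially many rank computations on matrices whose entries are rational functions of $\rho$ of polynomial degree. These can be carried out at a random integer point.
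\end{proof}

\section{Concluding Remarks}\label{sec:end}

Every pair described by Theorem \ref{thm:main} is globally linked in $\R^3$. We have not proved the converse, which would complete the analogy with Theorem \ref{thm:JT}. The folds in Section \ref{sec:main} give two solutions for the lengths within the pieces. Over $\R$, one would also need to assemble both solutions into real frameworks.

Our counting arguments depend on there being many vertices of degree at most five, and so are special to three dimensions. It would be interesting to know whether they extend to the direction-length frameworks of \cite{Cl,CJK} in three dimensions, where each direction edge imposes two constraints.

\end{document}
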